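# Countable singular sets and the deleted product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melikhov solved a problem of Yashchenko in the metastable range. He showed that a PL $n$-manifold $N$ which does not embed in $\mathbb R^m$, $m\ge\frac{3(n+1)}2$, has a subset whose image meets the image of its complement under every map $N\to\mathbb R^m$. We give a short proof based on one observation: the unordered pairs of distinct points of a connected manifold form an open manifold, which can be deformed off any countable set. Hence a map with countable singular set yields an equivariant map of the deleted product to $S^{m-1}$, and the classical Haefliger–Weber criterion applies.

**Contents**

1. Introduction
2. A subset that splits double points
3. Deforming the deleted product off the double points
4. Non-compact manifolds

## 1. Introduction

The aim of this note is a short proof of the theorem of Melikhov [M] on Yashchenko's problem. The paper [M] contains five largely independent results. We treat the one that is displayed in its introduction [M; Corollary 1.3] and to which its §§3, 6 and 7 lead. The other four are not discussed.

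After a set-theoretic lemma in §2, we prove the theorem for compact manifolds in §3. This is the generality of the argument in [M] (see Theorems 1.1 and 7.2 there). Since the statement in [M] does not mention compactness, we remove this assumption in §4, which can be skipped on a first reading.

All maps are continuous. Manifolds are second countable; they may be disconnected, non-compact or have boundary. A *PL embedding* is a PL map that is a homeomorphism onto its image.

**Separating a subset from its complement.** We say that $f\colon N\to\mathbb R^m$ *separates* a subset $X\subset N$ if $f(X)\cap f(N\setminus X)=\varnothing$. An embedding separates every subset. In general topology, a space each of whose subsets is separated by some map to $\mathbb R^m$ is called *cleavable* over $\mathbb R^m$, after Arhangel'skii and Shakhmatov (see [Le]).

**Theorem 1.1** (Melikhov). *Let $N$ be a PL $n$-manifold and $m\ge\frac{3(n+1)}2$. If $N$ has no PL embedding in $\mathbb R^m$, then some subset of $N$ is separated by no map $N\to\mathbb R^m$.*

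The *singular set* $S_f$ of a map $f$ is the union of its point-inverses that have more than one point. Yashchenko [Ya] reduced the question to maps with countable singular set, and asked whether a manifold that has such a map must embed. So the substance of Theorem 1.1 is

**Theorem 1.2.** *Let $N$ be a PL $n$-manifold and $m\ge\frac{3(n+1)}2$. If some map $f\colon N\to\mathbb R^m$ has countable $S_f$, then $N$ PL embeds in $\mathbb R^m$.*

The set $S_f$ may be dense, and $f$ need not be approximable by embeddings [M; §1].

**The earlier proof.** The argument in [M], the only earlier one we know of, has three stages.

- A complete obstruction to approximability by embeddings is constructed in equivariant stable cohomotopy [M; §6 and Criterion 7.1]. This relies on a controlled version [RS] of the Haefliger–Weber criterion.
- The obstruction is computed for an auxiliary quotient of $N$. This shows that $f$ is approximable by maps with finite singular sets [M; Theorem 7.2].
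- Finite singular sets are removed by the Chernavskij–Miller–Bryant approximation theorem and the Penrose–Whitehead–Zeeman trick [M; Theorem 7.4].

**The present proof.** We leave $f$ as it is, and instead move the space of pairs of points of $N$ away from the double points of $f$. All three stages then become unnecessary. (In particular, we do not reprove the approximation theorem of the second stage.) In the compact case we use two classical results: Whitehead's lemma on spines of open manifolds, and the Haefliger–Weber criterion in its original, uncontrolled form. Some input of the latter kind is to be expected, since for $S_f=\varnothing$ Theorem 1.2 already turns a topological embedding into a PL one.

Two ideas have antecedents. That the space of pairs has no compact component, and so carries no top-dimensional obstruction, is familiar from the deleted product proof that $n$-manifolds embed in $\mathbb R^{2n}$ (see [S3] for a survey of this method). A codimension one skeleton is moved off a countable set, for a different purpose, in the first proof of [M; Lemma 7.3].

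## 2. A subset that splits double points

**Deleted product.** Let $\tilde N=\{(x,y)\in N\times N\mid x\ne y\}$, with the free involution $t(x,y)=(y,x)$. Let $p\colon\tilde N\to\bar N=\tilde N/t$ be the double covering. For a map $f\colon N\to\mathbb R^m$ put
$$\Delta_f=\{(x,y)\in\tilde N\mid f(x)=f(y)\}.$$
This is a closed invariant subset of $\tilde N$. It lies in $S_f\times S_f$ and projects onto $S_f$.

The following result is due to Yashchenko [Ya] for compacta. We include a proof, by the usual transfinite diagonal argument.

**Yashchenko's Lemma 2.1.** *For every manifold $N$ and every $m$ there is a subset $X\subset N$ such that each map $N\to\mathbb R^m$ separating $X$ has countable singular set.*

*Proof.* Since $\tilde N$ is $\sigma$-compact, so are $\Delta_f$ and $S_f$. Thus an uncountable $S_f$ contains an uncountable compactum, and so has the cardinality $\mathfrak c$ of the continuum.

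Since $N$ is separable, there are at most $\mathfrak c$ maps $N\to\mathbb R^m$. List those with uncountable singular set as $f_\alpha$, where $\alpha$ runs over the ordinals below some cardinal $\kappa\le\mathfrak c$. We choose recursively points $x_\alpha\ne y_\alpha$ with $f_\alpha(x_\alpha)=f_\alpha(y_\alpha)$, both outside the set $U_\alpha=\{x_\beta,y_\beta\mid\beta<\alpha\}$.

Suppose that this is impossible at step $\alpha$. Then each point-inverse of $f_\alpha$ in $S_{f_\alpha}$ has at most one point outside $U_\alpha$, and hence at least one in $U_\alpha$. This gives $|S_{f_\alpha}|\le2|U_\alpha|<\mathfrak c$, a contradiction.

Let $X=\{x_\alpha\mid\alpha<\kappa\}$. All the chosen points are distinct, so $y_\alpha\notin X$. Therefore no $f_\alpha$ separates $X$. ∎

*Deduction of Theorem 1.1 from Theorem 1.2.* Take $X$ from Lemma 2.1. A map separating $X$ would have countable singular set, and then $N$ would PL embed in $\mathbb R^m$. ∎

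*Remark.* It is asked in [M; Problem 1.4] whether $X$ can be a subpolyhedron. It cannot even be locally closed. Indeed, if $X=A\setminus B$ with $A$ and $B$ closed, then the map $x\mapsto(\operatorname{dist}(x,A),\operatorname{dist}(x,B))\in\mathbb R^2\subset\mathbb R^m$ separates $X$. (Here $\operatorname{dist}(x,\varnothing)=1$.)

## 3. Deforming the deleted product off the double points

**Gauss map.** We equip $S^{m-1}$ with the antipodal involution. Every $f\colon N\to\mathbb R^m$ gives an equivariant map
$$\tilde f\colon\tilde N\setminus\Delta_f\to S^{m-1},\qquad \tilde f(x,y)=\frac{f(x)-f(y)}{\|f(x)-f(y)\|}.$$

Here are the two results that we quote.

**Haefliger–Weber Criterion 3.1** [We]. *Let $P$ be a compact $n$-polyhedron and $m\ge\frac{3(n+1)}2$. If there is an equivariant map $\tilde P\to S^{m-1}$, then $P$ PL embeds in $\mathbb R^m$.*

**Whitehead's Spine Lemma 3.2** [Wh; Lemma 2.1]. *A connected non-compact PL manifold $W$ without boundary deformation retracts onto a closed subpolyhedron of dimension less than $\dim W$.*

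**Lemma 3.3.** *Let $W$ be a connected non-compact PL manifold without boundary, and let $Z\subset W$ be countable. Then the identity of $W$ is homotopic to a map into $W\setminus Z$.*

*Proof.* By Lemma 3.2, the identity is homotopic to a map into a closed nowhere dense set $K_0$. So it suffices to find a map $h\colon W\to W$, homotopic to the identity, with $h(K_0)\cap Z=\varnothing$. We move $K_0$ off the points $z_1,z_2,\dots$ of $Z$ one at a time.

Fix a complete metric on $W$ and put $\varepsilon_1=1$. Suppose that a closed nowhere dense set $K_{i-1}$ and a number $\varepsilon_i>0$ are given. Take a ball about $z_i$ of diameter less than $\varepsilon_i$. By an isotopy supported in this ball, move some interior point of the ball not in $K_{i-1}$ to $z_i$. This carries $K_{i-1}$ onto a closed nowhere dense set $K_i$ that misses $z_i$. Put
$$\delta_i=\operatorname{dist}(z_i,K_i)>0,\qquad\varepsilon_{i+1}=\tfrac13\min(\varepsilon_i,\delta_i).$$
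Then $\sum_{j>i}\varepsilon_j\le\frac32\varepsilon_{i+1}\le\frac12\delta_i$.

Performed one after another, these isotopies converge uniformly to a homotopy from the identity to a map $h$. Every point of $h(K_0)$ is within $\delta_i/2$ of $K_i$. Hence $z_i\notin h(K_0)$ for each $i$. ∎

The next statement has no restriction on $m$.

**Proposition 3.4.** *Let $N$ be a connected PL $n$-manifold, $n>0$. If some $f\colon N\to\mathbb R^m$ has countable $S_f$, then there is an equivariant map $\tilde N\to S^{m-1}$.*

*Proof.* A collar gives an embedding of $N$ into its interior, and thus an equivariant map between their deleted products. So we may assume that $\partial N=\varnothing$.

Now $\bar N$ is a PL $2n$-manifold without boundary. It is non-compact, since a sequence of pairs converging to a point of the diagonal has no limit point in $\bar N$. It is also connected. For $n>1$ this holds because the diagonal has codimension at least two in $N\times N$. For $n=1$, $\bar N$ is an open half-plane or an open Möbius band.

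The set $Z=p(\Delta_f)$ is countable. By Lemma 3.3, there is a homotopy $r_s\colon\bar N\to\bar N$ with $r_0=\operatorname{id}$ and $r_1(\bar N)\cap Z=\varnothing$. Lift $r_sp$ to a homotopy $R_s\colon\tilde N\to\tilde N$ with $R_0=\operatorname{id}$. Since $tR_st$ is another such lift, $tR_st=R_s$. Thus $R_1$ is equivariant, and its image misses $\Delta_f$. The required map is $\tilde fR_1$. ∎

*Proof of Theorem 1.2 for compact $N$.* The case $n=0$ is trivial. For $n>0$, each component of $N$ PL embeds in $\mathbb R^m$ by Proposition 3.4 and Criterion 3.1. Place the components in disjoint cubes. ∎

This completes the proof of Theorem 1.1 for compact manifolds.

*Remarks.* Proposition 3.4 can equally be combined with other deleted product criteria.

(i) If $N$ is a closed smooth manifold, Criterion 3.1 holds with a smooth embedding in the conclusion [Hae]. Hence so does Theorem 1.2.

(ii) If $N$ is a closed connected PL manifold, Criterion 3.1 also holds for $2m=3n+2$ [S1]. Hence Theorems 1.1 and 1.2 hold for closed PL manifolds whenever $m\ge\frac{3n+2}2$. For even $n$ this goes one dimension below the range of [M].

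## 4. Non-compact manifolds

Lemma 2.1 and Proposition 3.4 do not assume compactness, but Criterion 3.1 does. To fit together embeddings of compact pieces, we need its version with uniqueness.

**Criterion 4.1** (Weber, Skopenkov). *Let $M$ be a compact connected PL $n$-manifold with nonempty boundary, where $n\ge2$ and $m\ge\frac{3(n+1)}2$. Then $g\mapsto\tilde g$ is a bijection from the ambient PL isotopy classes of PL embeddings $M\to\mathbb R^m$ to the equivariant homotopy classes of maps $\tilde M\to S^{m-1}$.*

For $2m>3n+3$ this is in [We]. For $2m=3n+3$ it is the case $d=0$ of the criterion for manifolds with an $(n-d-1)$-dimensional spine, which requires $m\ge n+3$ and $2m\ge3n+2-d$ [S2; Theorem 1.1] (see also [GS]).

*Proof of Theorem 1.2 in general.* The components of $N$ can be placed in disjoint open cubes, and $N$ PL embeds in its interior. So we may assume that $N$ is connected and has no boundary. By §3 we may assume that it is non-compact, and also that $n\ge2$, since the line embeds.

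Write $N=\bigcup N_i$, where the $N_i$ are compact connected PL $n$-submanifolds and $N_i\subset\operatorname{Int}N_{i+1}$. Each $N_i$ has nonempty boundary. Let $\Phi\colon\tilde N\to S^{m-1}$ be given by Proposition 3.4.

By Criterion 4.1, there are PL embeddings $e_i\colon N_i\to\mathbb R^m$ with $\tilde e_i$ equivariantly homotopic to $\Phi|_{\tilde N_i}$, and $e_{i+1}|_{N_i}$ is ambient isotopic to $e_i$. Adjusting $e_2,e_3,\dots$ in turn by ambient isotopies, we arrange that $e_{i+1}|_{N_i}=e_i$. The union of the $e_i$ is an injective PL map $N\to\mathbb R^m$, and it remains to apply Lemma 4.2. ∎

**Lemma 4.2.** *Let $N=\bigcup N_i$ be as above. If there is an injective PL map $g_1\colon N\to\mathbb R^m$, then $N$ PL embeds in $\mathbb R^m$.*

*Proof.* We first recall a fact about regular neighborhoods. Let $A,Y,C\subset\mathbb R^m$ be compact polyhedra with $A\cap C=\varnothing$. Then there are a compact polyhedral neighborhood $V$ of $A$ and a PL homeomorphism
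$$\beta\colon\mathbb R^m\setminus A\to\mathbb R^m\setminus V$$
that fixes $C$ pointwise and takes $Y\setminus A$ onto $Y\setminus V$.

Indeed, triangulate $\mathbb R^m$ with $A,Y,C$ as subcomplexes and $A$ full. Let $\lambda\colon\mathbb R^m\to[0,1]$ be the simplicial map with $\lambda^{-1}(0)=A$, so that $\lambda(C)\subset\{1\}$. Over $(0,1)$ it is a PL product, compatibly with subcomplexes. Put $V=\lambda^{-1}[0,\frac14]$. Let $\beta$ be induced by a PL homeomorphism $(0,1]\to(\frac14,1]$ that fixes $[\frac12,1]$.

We now construct injective PL maps $g_i\colon N\to\mathbb R^m$ and increasing compact polyhedra $V_i$ with $g_i^{-1}(V_i)\subset N_i$, starting from $g_1$ and $V_1=\varnothing$. Given $g_i$ and $V_i$, apply the above fact to
$$A=V_i\cup g_i(N_i),\qquad Y=g_i(N_{i+1}),\qquad C=g_i(\partial N_{i+1}).$$
This is possible because $g_i^{-1}(A)=N_i$. Put $V_{i+1}=V$. Let $g_{i+1}$ equal $g_i$ on $N_{i+1}$ and $\beta g_i$ on $N\setminus\operatorname{Int}N_{i+1}$; the two agree on $\partial N_{i+1}$. Since $g_i(N\setminus N_{i+1})$ misses $A\cup Y$, its image under $\beta$ misses $V\cup Y$. Hence $g_{i+1}$ is injective and $g_{i+1}^{-1}(V_{i+1})\subset N_{i+1}$.

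The limit map $g$, equal to $g_i$ on $N_{i+1}$, is injective and PL. If $x\in N_{j+1}\setminus N_j$ with $j\ge i$, then $g(x)=g_j(x)\notin V_j\supset V_i$. So $g^{-1}(V_i)\subset N_i$ for all $i$. Thus $g(N_i)$ has a neighborhood, namely $V_{i+1}$, with compact preimage. It follows that $g$ is a homeomorphism onto its image. ∎

The dimension restriction was used only in Criteria 3.1 and 4.1. The argument leaves open

**Problem 4.3.** Does Theorem 1.2 hold whenever $m\ge n+3$?
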